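\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Tails of the number of zeroes]{The tails of the number of zeroes of a stationary Gaussian process}
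\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to constants, both tails of the number of zeroes of a stationary Gaussian process on a long interval, for all deviations from the typical size to a linear one. The spectral measure is arbitrary on a bounded set and decays exponentially outside it. There is no mixing assumption. The answer is explicit, and the two tails may have different orders. Consequences include a Bernstein inequality with the true variance and, for this class of processes, the variance conjecture of Assaf, Buckley and Feldheim.
\end{abstract}
\maketitle

\section{Introduction}

Assaf, Buckley and Feldheim \cite{ABF} found the order of the variance of the number of zeroes of a stationary Gaussian process (SGP), under a weak mixing condition. Their answer involves a signed measure that ignores one `special frequency', and they conjectured that mixing is unnecessary.

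The variance describes deviations whose probability is of order one. In this paper we find the size of the deviations whose probability is $e^{-H}$, for every $H$ up to the order of the length of the interval. The same signed measure gives the answer, but now its sign matters. A strong spectral singularity above the special frequency makes an excess of zeroes more likely than a deficit, and one below it has the opposite effect.

\subsection{Results}
Let $f$ be a centred SGP with covariance $r(s)=\int e^{-i\lm s}d\rho(\lm)$, where $\rho$ is a symmetric probability measure. Our only regularity assumption is:
\begin{equation}\label{A}\tag{A}
\text{for some $\kappa,K>0$, on $\{|\lm|>K\}$ the measure $\rho$ has a density bounded by $e^{-\kappa|\lm|}$.}
\end{equation}
Every compactly supported $\rho$ satisfies \eqref{A}, whatever its atoms or singular part. Write $\si^2=\int\lm^2d\rho$. We exclude the degenerate process $r(s)=\cos\si s$. Let $N(T)$ be the number of zeroes in $[0,T]$, and put
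\[
X=N(T)-\E N(T)=N(T)-\si T/\pi .
\]

Divide the frequencies into the \emph{cells} $C_j=\{j\le T|\lm|<j+1\}$, $j\ge0$, and set
\[
m_j=\rho(C_j),\qquad b_j=T\int_{C_j}\Big(\frac{\lm^2}{\si^2}-1\Big)d\rho(\lm).
\]
For $H\ge1$ define
\begin{equation}\label{Phi}
G(H)=\sup\Big\{\sum_j\theta_jb_j:\ |\theta_j|\le1,\ \sum_j\theta_j^2\le H\Big\},\qquad
\Phi_\pm(H)=G(H)+\max_j\frac{\pm b_j}{m_j+1/H}.
\end{equation}
All of these quantities depend on $T$. If $b_1^*\ge b_2^*\ge\dots$ is the decreasing rearrangement of $|b_j|$, then Holmstedt's formula (see \cite{MS}) gives
\begin{equation}\label{Holm}
G(H)\asymp\sum_{k\le H}b_k^*+\Big(H\sum_{k>H}(b_k^*)^2\Big)^{1/2}.
\end{equation}
The positive constants $c,C,T_0$, and those implicit in $\ls$ and $\asymp$, depend only on $\rho$.

\begin{thm}\label{main}
Let $f$ be a non-degenerate SGP satisfying \eqref{A}. For $T\ge T_0$, $1\le H\le\si T$ and either sign,
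\[
\Pro\big[\pm X>C\,\Phi_\pm(H)\big]\le e^{-H}
\qquad\text{and}\qquad
\Pro\big[\pm X>c\,\Phi_\pm(H)\big]\ge e^{-CH}.
\]
\end{thm}

Since $\Phi_\pm(\si T)\asymp T$, the theorem covers all scales up to the linear one. Write $X_\pm=\max(\pm X,0)$.

\begin{cor}\label{moments}
Under the same hypotheses, $\|X_\pm\|_{L^p}\asymp\Phi_\pm(p)$ uniformly for $1\le p\le\si T$. In particular
\begin{equation}\label{var}
\var[N(T)]\asymp\sum_jb_j^2\asymp T\int_0^T\Big(1-\frac sT\Big)\Big(r(s)+\frac{r''(s)}{\si^2}\Big)^2ds .
\end{equation}
\end{cor}

\begin{cor}\label{bern}
Under the same hypotheses, let $M_\pm=\max_j(\pm b_j)$. Then for all $x>0$,
\[
\Pro[\pm X>x]\le3\exp\Big(-c\min\Big\{\frac{x^2}{\var[N(T)]},\frac x{M_\pm}\Big\}\Big).
\]
\end{cor}

\subsection{Discussion}
Suppose that the power of $f$ in the cell $C_j$ is multiplied by $1+\theta_j$. By Rice's formula the expected count moves by a quantity of order $\sum\theta_jb_j$. The term $G$ describes moderate changes spread over many cells. These can be made in either direction, so $G$ appears in both tails. The second term of $\Phi_\pm$ describes a large change in one cell. Power can be raised without limit but cannot be made negative, and this causes the asymmetry.

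The $m_j$ in the denominator expresses saturation. Once a wave of frequency $\lm$ dominates, the density of zeroes is $\lm/\pi$, however large the amplitude. Frequencies within $cx/T$ of $\si$ are therefore irrelevant to deviations of size $x$, and the special frequency widens into a band. Theorem~\ref{main} says that no other way of creating or destroying zeroes is substantially cheaper.

The estimate \eqref{var} is the strong conjecture of \cite{ABF} for processes satisfying \eqref{A}. We do not treat that conjecture for processes of finite smoothness. Nor do we obtain exact constants in the exponents.

\subsection{Background and motivation}
Central and non-central limit theorems for $N(T)$ go back to Cuzick \cite{Cuz} and Slud \cite{Slud}. Lachi\`eze-Rey \cite{LR} proved that the variance is always at least linear. Ancona and Letendre \cite{AL} found the asymptotics of each fixed central moment when correlations decay quickly.

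Less is known about tails. Basu, Dembo, Feldheim and Zeitouni \cite[Theorem 1.1]{BDFZ} proved that $\Pro[|X|>\eta T]\le Ce^{-c(\eta)T}$ for analytic processes with an integrability condition on the covariance. That condition forces \eqref{A} and a bounded continuous spectral density. Feldheim, Feldheim and Priya \cite{FFP} obtained exponential lower bounds by making $f$ imitate a pure wave. They also located the transition to much smaller probabilities at the edge of a compact spectrum. These works concern deviations that are linear in $T$.

\subsection{Outline of our methods}
We bound the mean of $X$ under a change of measure with entropy $H$. Following F\"ollmer and Lehec \cite{Fol,Leh}, we reveal $f$ gradually, so that the change of measure becomes a drift.

The cells that are too heavy to treat as noise all lie, up to a small margin, on one side of $\si$. After a shift of frequency they form a holomorphic function $U$ which decays in the upper half-plane. Similar shifts appear in \cite{EN,FFP}. Both tails then reduce to a lower bound for the winding of $U$ plus noise.

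We reveal most of the noise in order of decreasing spectral density, in the spirit of Eldan's stochastic localisation \cite{Eld}. Meanwhile we slide $U$ down towards the real axis, and the winding that this produces absorbs the interaction between $U$ and the drift. The last part of the noise is harder, because the winding is discontinuous. Here we count complex zeroes in a thin strip, as in \cite{BDFZ}, and show that they absorb the remaining error.

\section{Examples}
In this section we apply Theorem~\ref{main} and \eqref{Holm}. We write $I_\pm(x)=-\log\Pro[\pm X>x]$, and always take $C\sqrt{\var[N(T)]}\le x\le cT$.

\subsection{Gaussian tails}
Suppose that $(1-\lm^2/\si^2)d\rho$ has a bounded density. Then $|b_j|\ls1$ and $\Phi_\pm(H)\asymp\sqrt{TH}$, so
\[
I_\pm(x)\asymp x^2/T .
\]
This covers the processes of \cite[Theorem 1.1]{BDFZ}, where it shows that the best $c(\eta)$ has order $\eta^2$ for small $\eta$. It also covers the sinc kernel and the unbounded densities of \cite[Section 2.7]{ABF}. One may add an atom at $\pm\si$ of any weight less than one.

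\subsection{Bessel function}
For $r=J_0$ the spectral density is singular at $\pm1$, while $\si^2=\frac12$. Here $b_k^*\asymp\sqrt{T/k}$ for $k\le cT$, and
\[
I_+(x)\asymp\min\Big\{\frac{x^2}{T\log T},\frac x{\sqrt T}\Big\},\qquad I_-(x)\asymp\frac{x^2}{T\log(T/x)} .
\]

\subsection{Long memory}
For $r(s)=(1+s^2)^{-\alpha/2}$ with $0<\alpha<\frac12$, the singularity is at the origin. Now $b_k^*\asymp(T/k)^{1-\alpha}$ for $k\le cT$, and
\[
I_+(x)\asymp\big(x/T^{1-\alpha}\big)^{1/\alpha},\qquad I_-(x)\asymp x/T^{1-\alpha}.
\]

\subsection{Singular continuous spectral measure}
Let $r(s)=\prod_{n\ge1}\cos(a^ns)$ with $0<a<\frac12$. The spectrum is a Cantor set of dimension $d=\log2/\log\frac1a$. It meets $O(T^d)$ cells, each of mass $O(T^{-d})$. Hence $\Phi_\pm(H)\asymp\min\{T,\sqrt H\,T^{1-d/2}\}$ and
\[
I_\pm(x)\asymp x^2/T^{2-d},
\]
whether or not $r$ tends to zero. Linear deviations thus have speed $T^d$.

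\section{An entropy estimate}
From now on we rescale time so that $\si=1$, and take $T\ge T_0$. By non-degeneracy, $\rho$ charges both $\{|\lm|<1\}$ and $\{|\lm|>1\}$. We write $\D(s,R)$ for the complex disc and $\|g\|_{\D(s,R)}$ for the supremum of $|g|$ on it.

\begin{lem}\label{Philem}
The function $\Phi_\pm$ is non-decreasing, and $\Phi_\pm(kH)\le k\Phi_\pm(H)$ for $k\ge1$. We have $M_\pm\gtrsim1$, and $G(H)\gtrsim\sqrt{TH}$ for $H\le T$. Finally, if $x=\Phi_\pm(H)$ and $\beta=x/H$, then
\begin{equation}\label{dual}
\pm b_j\le xm_j+\beta\quad\text{for all }j,\qquad \sum_j|b_j|\min\{1,|b_j|/\beta\}\le x .
\end{equation}
\end{lem}
\begin{proof}
The first sentence and the first part of \eqref{dual} follow from the definition. On each side of $1$ there are $O(T)$ cells whose $|b_j|$ sum to at least $cT$. This gives $M_\pm\gtrsim1$, and the choice $\theta_j=c\sqrt{H/T}\sgn b_j$ on these cells bounds $G$. Let $\Sigma$ be the sum in \eqref{dual}. If $\Sigma>x$, then $\theta_j=\sqrt{x/\Sigma}\,\min\{1,|b_j|/\beta\}\sgn b_j$ is allowed in \eqref{Phi}. It gives $G(H)\ge\sqrt{x\Sigma}>x$, a contradiction.
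\end{proof}

Call a probability measure $\Q$ \emph{$H$-admissible} if $d\Q/d\Pro$ is a bounded positive function of $f$ and $\Ent\Q=\EQ\log(d\Q/d\Pro)\le H$. Most of the paper is devoted to the following estimate.

\begin{prop}\label{entropy}
If $H\ge1$ and $\Q$ is $H$-admissible, then $\EQ[\pm X]\ls\Phi_\pm(H)+H$.
\end{prop}

\begin{proof}[Proof of the first inequality in Theorem~\ref{main}, and of Corollary~\ref{bern}]
Let $\Omega=\{\pm X>y\}$ and suppose that $\Pro[\Omega]\ge e^{-H}$. By convexity of entropy, $\Q=\frac12\Pro+\frac12\Pro[\,\cdot\,|\Omega]$ is $H$-admissible, and $\EQ[\pm X]\ge y/2$. Hence
\begin{equation}\label{alltails}
\Pro\big[\pm X>C(\Phi_\pm(H)+H)\big]\le e^{-H}\qquad(H\ge1).
\end{equation}
For $H\le T$ we have $H\ls\Phi_\pm(H)$, which gives the inequality in the theorem. For all $H$ we have $\Phi_\pm(H)+H\ls(H\sum b_j^2)^{1/2}+HM_\pm$. Together with \eqref{var}, proved in Section~\ref{sec:LB}, this gives the corollary.
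\end{proof}

By \eqref{alltails} and Lemma~\ref{Philem} we also have
\begin{equation}\label{Lq}
\|X_\pm\|_{L^q}\ls\Phi_\pm(H)\qquad(1\le H\le T,\ q\le6H).
\end{equation}

\subsection{Entropy and drift}\label{sec:drift}
We shall use the inequality $\EQ Z\le\Ent\Q+\log\E e^Z$. In particular, if $Z$ is a centred Gaussian variable and $\Q$ is $H$-admissible, then
\begin{equation}\label{gauss}
\EQ|Z|\ls(H\,\E|Z|^2)^{1/2}.
\end{equation}

Let $W$ be a cylindrical Brownian motion on the real Hilbert space of Hermitian functions in $L^2(\rho)$. It runs over a bounded time interval and generates a filtration $(\cF_t)$. Given symmetric measures $\pi_t=q_t^2\rho$ with $\int\pi_t\,dt=\rho$, we may realise $f$ as
\[
f(s)=\int\langle q_te^{-i\lm s},dW_t\rangle .
\]
We say that $f$ is \emph{revealed at rate} $\pi_t$. We need two standard facts \cite{Fol,Leh}.
\begin{itemize}
\item[(F1)] If $\Q$ is $H$-admissible, there is an adapted $\varphi_t$ such that $W-\int\varphi_t\,dt$ is a $\Q$-Brownian motion and $\EQ\int\|\varphi_t\|^2dt\le2H$. Under $\Q$, the revealed part of $f(s)$ thus has drift $\int e^{i\lm s}q_t\varphi_t\,d\rho$.
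\item[(F2)] If $Y$ is a standard Brownian motion in $\R^n$ with respect to some filtration, $g$ is adapted and $\Theta\ge0$ is a path functional, then
\[
\E\,\Theta\Big(Y+\int_0^\cdot g_t\,dt\Big)\le\log\E e^{\Theta(Y)}+\frac12\E\int|g_t|^2dt .
\]
\end{itemize}
Drifts will be estimated by the large sieve, in the following form.

\begin{lem}\label{sieve}
For a finite complex measure $\tau$ and an interval $I$ of length $O(T)$,
\[
\int_I\Big|\int e^{i\lm s}d\tau(\lm)\Big|^2ds\ls T\sum_j|\tau|(C_j)^2 .
\]
Consequently, if $R$ is fixed, $\nu\ge0$ satisfies $T\int_{C_j}e^{3R|\lm|}d\nu\le\Lambda$ for all $j$, and $g(w)=\int e^{i\lm w}\varphi\,d\nu$, then
\[
\int_0^T\|g\|^2_{\D(s,R)}ds\ls\Lambda\int|\varphi|^2d\nu .
\]
\end{lem}
\begin{proof}
Majorise the indicator of $I$ by a function whose Fourier transform is $O(T)$ and supported in $[-1/T,1/T]$. On expanding the square, only neighbouring cells interact. For the second claim, apply the first on the lines $|\im w|\le3R/2$, using Cauchy--Schwarz in each cell. Then use the sub-mean value property of $|g|^2$.
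\end{proof}

\section{Lower bound}\label{sec:LB}
In this section we complete the proofs of Theorem~\ref{main} and Corollary~\ref{moments}, assuming Proposition~\ref{entropy}.

\begin{proof}[Proof of the second inequality in Theorem~\ref{main}]
Let $x=\Phi_\pm(H)$. By \eqref{Phi} there is a finitely supported sequence $\theta$ with $\pm\theta_jb_j\ge0$ and $\sum|\theta_jb_j|\ge x/3$, of one of two kinds. Either $|\theta_j|\le1$ and $\sum\theta_j^2\le H$, or its only non-zero entry is $\theta_j=(m_j+1/H)^{-1}$. Discard the cells with $m_j=0$ and define $\lm_j\ge0$ and $e_j$ by
\[
\lm_j^2=\frac1{m_j}\int_{C_j}\lm^2d\rho,\qquad e_j(s)=\frac1{m_j}\int_{C_j}e^{i|\lm|s}d\rho .
\]
In both cases $\sum|\theta_j|m_j\le1$. By \eqref{A} and $H\le T$, also $\sum|\theta_j|m_j\lm_j^2\ls1$. On $[0,T]$ we have $\cos\frac12\le|e_j|\le1$ and $|e_j'-i\lm_je_j|\le1/T$.

The functions $\sqrt{m_j}\re e_j$ and $\sqrt{m_j}\im e_j$ are orthogonal in the Cameron--Martin space of $f$, and have norm at most $1$. So there is a centred Gaussian law $\Q$ with covariance
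\[
r(s-s')+\frac12\sum_j\theta_jm_j\re\big(e_j(s)\overline{e_j(s')}\big).
\]
It is obtained by multiplying the variances of independent standard coordinates of $f$, at most two for each $j$, by factors $1+\theta'$ with $\theta'$ between $0$ and $\theta_j/2$.

Write $A_{kl}=\EQ[f^{(k)}(s)f^{(l)}(s)]$. Then $\frac12\le A_{00}\le\frac32$, $A_{01}=O(1/T)$ and
\[
A_{11}-A_{00}=\frac1{2T}\sum_j\theta_jb_j|e_j(s)|^2+O(1/T)=O(1).
\]
By Rice's formula \cite{CL}, the density of zeroes under $\Q$ is
\[
\frac1\pi\Big(1+\frac{A_{11}-A_{00}}{A_{00}}-\frac{A_{01}^2}{A_{00}^2}\Big)^{1/2}.
\]
The terms $\theta_jb_j$ all have the same sign, and $x\gtrsim\sqrt T$. Hence $\EQ[\pm X]\ge2cx$ for some $c>0$.

Let $L=d\Q/d\Pro$ and $\eta=1/(2H)$. A Gaussian integral gives
\[
\log\E L^{1+\eta}=-\frac12\sum\big(\eta\log(1+\theta')+\log(1-\eta\theta')\big)\ls\eta\sum_j\min\{\theta_j^2,|\theta_j|\}\ls1 .
\]
Apply H\"older's inequality with $p=2H+1$, the exponent conjugate to $1+\eta$, and then \eqref{Lq}:
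\[
cx\le\E\big[LX_\pm\mathbf 1_{\{\pm X>cx\}}\big]\ls\|X_\pm\|_{L^{2p}}\Pro[\pm X>cx]^{1/2p}\ls x\,\Pro[\pm X>cx]^{1/2p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moments}]
The estimate for the norms follows from \eqref{Lq} and the inequality just proved. Since $\Phi_\pm(2)^2\asymp\sum b_j^2$, it gives the first part of \eqref{var}.

Let $d\mu=(1-\lm^2)d\rho$. By Parseval's identity, the last expression in \eqref{var} equals
\[
\frac{T^2}2\iint\sinc^2\big(\tfrac T2(\lm-\lm')\big)d\mu(\lm)d\mu(\lm').
\]
If $|\lm|<1<|\lm'|$, then $(1-\lm^2)(\lm'^2-1)\le(\lm-\lm')^2$. Replacing $\mu$ by $|\mu|$ therefore changes this expression by $O(1)$. The result is comparable to $T^2\sum|\mu|(C_j)^2$, since the kernel is bounded below for $|\lm-\lm'|\le1/T$ and decays quadratically. This sum equals $\sum b_j^2+O(1)$, and $\sum b_j^2\gtrsim T$.
\end{proof}

\section{Upper bound}
In this section we reduce Proposition~\ref{entropy} to two estimates for a winding number. We fix a small constant $r_0\le\min\{1,\kappa\}/8$.

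\subsection{A crude estimate}
\begin{lem}\label{crude}
If $\Q$ is $H$-admissible, then $\EQ N(T)\ls T+H$.
\end{lem}
\begin{proof}
Write $f=f_1+f_2$, according as $|\lm|\le K$ or $|\lm|>K$. Then $|f_1(w)|\le Ye^{2K|w|}$, where $Y=\sum_n|f_1^{(n)}(0)|(2K)^{-n}$. Since $\E Y\le2$, we have $\EQ\log(1+Y)\ls H$. If $f_2=0$, Jensen's formula in $\D(0,2T)$ gives $N(T)\ls T+\log(Y/|f(0)|)$, and the entropy inequality finishes the proof.

Otherwise, consider the non-negative subharmonic function $\phi=\frac12\log(1+|f_1|^2)$. Its Riesz mass in $\D(0,2T)$ is $O(T+\log(1+Y))$. Let $\bar\phi(s)$ be its mean over $\partial\D(s,2r_0)$. We have
\[
\log|f|\le\phi+|f_2|,\qquad \phi\le\log(1+|f|)+|f_2|.
\]
So Jensen's formula bounds the number of zeroes within $r_0$ of $s$ by a constant times
\[
\bar\phi(s)-\phi(s)+1+\|f_2\|_{\D(s,2r_0)}+\log^+(1/|f(s)|).
\]
We integrate over $s\in[0,T]$. The integral of $\bar\phi-\phi$ is at most a constant times the Riesz mass above. For the other terms, reveal $f_1$ first and then $f_2$ at a constant rate in unit time. Let $g_t$ be the drift of $f_2$. By (F1) and (F2), the last two terms have $\Q$-mean $O(1+\EQ\int\|g_t\|^2_{\D(s,2r_0)}dt)$. By \eqref{A} and Lemma~\ref{sieve}, this integrates to $O(T+H)$.
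\end{proof}

Fix a sign and an $H$-admissible $\Q$, and write
\[
x=\Phi_\pm(H),\qquad\beta=x/H,\qquad\de=x/T .
\]
By Lemma~\ref{crude} and the bound $X\ge-T/\pi$, we may assume that $H\le T$ and that $\de$ is smaller than any prescribed constant. Lemma~\ref{Philem} gives
\begin{equation}\label{sizes}
x\gtrsim\sqrt{TH},\qquad\beta\gtrsim1,\qquad\beta x\gtrsim T,\qquad\de\ge1/T .
\end{equation}

\subsection{Splitting the spectrum}
Call a cell \emph{heavy} if it comes within $\de$ of $1$, or if $|b_j|>C_0\beta$. Call it \emph{light} otherwise. By \eqref{A} we can fix $C_0\ge2$ so that the heavy cells lie in a bounded set depending only on $\rho$. By \eqref{dual},
\begin{equation}\label{hl}
\sum_{\rm heavy}|b_j|\ls x,\qquad\sum_{\rm light}b_j^2\ls\beta x .
\end{equation}
Moreover, if $\pm b_j>2\beta$, then \eqref{dual} shows that the average of $\pm(\lm^2-1)$ over $C_j$ is at most $2\de$. Therefore
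\begin{equation}\label{oneside}
\pm(|\lm|-1)\le3\de\quad\text{on every heavy cell.}
\end{equation}

We next set aside a well spread part of the light spectrum. An atom at a point with $|\lm|\ne1$ would give $x\gtrsim T$, so there is no such atom. We can thus fix four disjoint compact intervals of positive measure, two in $(0,1)$ and two in $(1,\infty)$. Let $E$ be the union of these and their reflections. The cells meeting $E$ satisfy $|b_j|\asymp Tm_j$.

Put $\Lambda=C_1\beta\de$. By \eqref{dual}, the cells that meet $E$ and have $Tm_j>\Lambda$ have total mass $O(\de+1/C_1)$. We choose $C_1$ large, and then $\de$ small. The other cells meeting $E$ are then light, and they carry at least half of the mass of each of the eight intervals. Let $\rho_*$ be the restriction of $\rho$ to the part of $E$ in these cells.

Let $\om^2$ be the average of $\lm^2$ with respect to $\rho$ over the light cells. Since $\sum b_j=0$, \eqref{hl} gives $\om=1+O(\de)$. Multiplying $\rho_*$ by suitable constants in $[c,1]$, one on $\{|\lm|<1\}$ and one on $\{|\lm|>1\}$, we obtain the \emph{core} $\rho_c$, with
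\begin{equation}\label{core}
\int(\lm^2-\om^2)d\rho_c=0,\qquad T\rho_c(C_j)\le\Lambda,\qquad\int|P|^2d\rho_c\gtrsim\|P\|^2\quad(\deg P\le7).
\end{equation}
Here $\|P\|$ is the norm of the coefficients of the polynomial $P$. The last bound follows by Lagrange interpolation at points minimising $|P|$ on the eight intervals.

Let $\rho_r$ be the rest of the light spectrum; it also satisfies $\int(\lm^2-\om^2)d\rho_r=0$. Accordingly, we write $f=u+h^r+h^c$ as a sum of independent processes, where $u$ corresponds to the heavy cells.

\subsection{Reduction to a winding number}
Let $\om_*=1\pm4\de$, and for an analytic function $h$ write
\[
h^\sharp(w)=e^{\pm i\om_*w}\big(h(w)\pm ih'(w)/\om\big).
\]
For the sign $+$, let $U=u^\sharp$. For the sign $-$, let $U(w)=e^{-i\om_*w}u_+(w)$, where $u_+$ is twice the positive-frequency part of $u$, so that $\re u_+=u$ on $\R$. In both cases \eqref{oneside} shows that the frequencies of $U$ lie in $[\de,C]$. Define
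\[
\zeta=(h^r)^\sharp,\qquad\xi=(h^c)^\sharp,\qquad F_0=U+\zeta,\qquad F=F_0+\xi .
\]
These functions are holomorphic for $|\im w|<\kappa/2$. Almost surely $F$ has no real zeroes, and we let $\cA(F)=\int_0^T\im(F'/F)\,ds$ be the increment of its argument. Then
\begin{equation}\label{wind}
\pm\pi X\le4\de T+\pi-\cA(F).
\end{equation}
Indeed, for the sign $+$, the curve $e^{i\om_*s}\overline{F(s)}=f-if'/\om$ crosses the imaginary axis anticlockwise at each zero of $f$. Hence $\pi N(T)\le\om_*T-\cA(F)+\pi$. For the sign $-$, the curve $e^{i\om_*s}F(s)$ has real part $f$. Hence $\pi N(T)\ge\om_*T+\cA(F)-\pi$.

The operation $\sharp$ sends $e^{i\lm w}$ to $(1\mp\lm/\om)e^{i(\lm\pm\om_*)w}$. The cancellation at the special frequency found in \cite{ABF} enters through the bound
\begin{equation}\label{mult}
|(1\mp\lm/\om)(\lm\pm\om_*)|\ls|\lm^2-1|+\de .
\end{equation}
Suppose that $h$ has spectral measure $\nu\le\rho$. Let $\eta=h^\sharp$, evaluated at $w=s+iy$ with $0\le y\le\de$. Then
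\[
\E\eta^2=e^{\pm2i\om_*w}\int\Big(1-\frac{\lm^2}{\om^2}\Big)d\nu,\qquad
\E\eta'\bar\eta=i\int(\lm\pm\om_*)\Big(1\mp\frac\lm\om\Big)^2e^{-2(\lm\pm\om_*)y}d\nu .
\]
In the second integral we may replace $(\om_*,y)$ by $(\om,0)$, with an error $O(\de)$. By the symmetry of $\nu$ we get
\begin{equation}\label{cov}
|\E\eta'\eta|+|\E\eta'\bar\eta|\ls\de+\Big|\int(\lm^2-\om^2)d\nu\Big| .
\end{equation}
In particular, $\zeta(w)$ and $\xi(w)$ are rotation invariant complex Gaussian variables. The function $v(y)=\E|\xi(s+iy)|^2$ satisfies $v\asymp1$, $v'=O(\de)$ and $v''=O(1)$ on $[0,\de]$.

For a standard complex Gaussian variable $Z$ and $v>0$, set
\[
\ell_v(z)=\E\log|z+\sqrt vZ|,\qquad A_v=2\partial\ell_v=\frac{1-e^{-|z|^2/v}}z,\qquad B_v=\Delta\ell_v=\frac2ve^{-|z|^2/v}.
\]
Note that $B_v=2\bar\partial A_v=4\partial_v\ell_v$. We define the \emph{smoothed winding} of a curve $z$ by
\[
S_v(z)=\int_0^T\im\big(z'A_v(z)\big)ds .
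\]

\begin{prop}\label{stage1}
$\EQ S_{v(\de)}(F_0(\cdot+i\de))\ge-Cx$.
\end{prop}
\begin{prop}\label{stage2}
$\EQ\cA(F)\ge\EQ S_{v(\de)}(F_0(\cdot+i\de))-Cx$.
\end{prop}

Together with \eqref{wind}, these two propositions prove Proposition~\ref{entropy}.

\section{Proof of Proposition~\ref{stage1}}
\subsection{The order of revealing}
For each light cell put
\[
n_j=T\int_{C_j}e^{\kappa|\lm|/2}d\rho,\qquad d_j=\de+\sup_{C_j}|\lm^2-1| .
\]
We have $d_j\ls\inf_{C_j}|\lm^2-1|$, so \eqref{A} gives $n_jd_j\ls|b_j|+e^{-\kappa j/4T}$. Let $t_*=\max n_j$. By \eqref{sizes} and \eqref{hl},
\begin{equation}\label{nd}
n_jd_j\ls\beta,\qquad\sum_j(n_jd_j)^2\ls\beta x,\qquad t_*\ls\beta/\de .
\end{equation}
We reveal $u$ during $[-t_*-1,-t_*]$ and $h^c$ during $[0,1]$, both at a constant rate. During $[-t_*,0]$ we reveal $h^r$ at rate
\[
\pi_t=\sum_{j:\,n_j>|t|}n_j^{-1}\rho_r|_{C_j}.
\]

In this section $t\in[-t_*,0]$, and $\|\cdot\|_2$ is the norm of $L^2[0,T]$. Let $\zeta_t(s)$ be the part of $\zeta(s+i\de)$ revealed by time $t$, let $k_t$ be its drift under $\Q$, and let $\eta_t$ be the unrevealed part. Let $\gamma_t$ be the left-hand side of \eqref{cov} for $\eta_t$.

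\begin{lem}\label{energy}
We have $\EQ\int\|k_t\|_2^2dt\ls H$, and $\EQ\int|k_t(s)|dt\ls\sqrt H$ for each $s$. Moreover,
\[
\EQ\int\big(\|\zeta_t'\|_2^2+T\gamma_t^2\big)dt\ls\beta x .
\]
\end{lem}
\begin{proof}
At height $\de$, the squared multiplier of $\sharp$ is $O(e^{\kappa|\lm|/2})$. Since $T\int_{C_j}e^{\kappa|\lm|/2}d\pi_t\le1$, Lemma~\ref{sieve} gives $\|k_t\|_2\ls\|\varphi_t\|$. The second claim is Cauchy--Schwarz in $(\lm,t)$.

Under $\Q$, the function $\zeta_t'$ is a Gaussian martingale plus an integrated drift. Only the cells with $n_j>|t|$ contribute to either. By \eqref{mult}, the martingale has mean squared norm $O(\sum_{n_j>|t|}n_jd_j^2)$. By \eqref{mult}, Cauchy--Schwarz and Lemma~\ref{sieve}, the integrated drift has squared norm
\[
O\Big(\sum_{n_j>|t|}n_jd_j^2\,E_j\Big),\qquad\text{where}\quad E_j=\int_{-t_*}^0\int_{C_j}|\varphi_{t'}|^2d\rho\,dt'.
\]
Integration in $t$ multiplies the $j$th term by $n_j$. By \eqref{nd}, the total is $O(\beta x+\beta^2H)=O(\beta x)$.

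Finally, the integrals of $\lm^2-\om^2$ over the revealed and unrevealed parts of $\rho_r$ are opposite. So \eqref{cov} and Cauchy--Schwarz give $T\gamma_t^2\ls T\de^2+\sum_{n_j>|t|}n_jd_j^2$. This too integrates to $O(\beta x)$.
\end{proof}

\subsection{Sliding the heavy part}
Integration by parts shows that the derivative of $S_v$ in a direction $k$ is
\begin{equation}\label{variation}
dS_v(z)[k]=\int_0^TB_v(z)\im(\bar kz')\,ds+\Big[\im\big(kA_v(z)\big)\Big]_0^T .
\end{equation}
Since $U$ has frequencies in $[\de,C]$, we have $\E|U'(s+iy)|^2\ls e^{-\de y}(1+y)^{-2}$ for $y\ge0$. By \eqref{gauss} and \eqref{sizes},
\begin{equation}\label{Ubdry}
\EQ\int_0^\infty|U'(s+iy)|\,dy\ls\sqrt H\log T\ls x .
\end{equation}

Write $v=v(\de)$ and define
\[
U_t(s)=U(s+i\de+i|t|/\beta),\qquad Z_t=U_t+\zeta_t,\qquad\mathcal S_t(z)=\E S_v(z+\eta_t).
\]
In the last definition the curve $z$ is held fixed. We must bound $\EQ\mathcal S_0(Z_0)$ from below.

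\smallskip\noindent\emph{The initial value.}
At $t=-t_*$ the variable $\eta_t(s)$ is rotation invariant, with some variance $\tilde v\ls1$, and $\gamma_t\ls\de$. Gaussian integration by parts gives $\E[\eta_t'A_v(z+\eta_t)]=O(\de)$. Hence $\mathcal S_{-t_*}(z)=S_{v+\tilde v}(z)+O(\de T)$. Since $\partial_yU=iU'$, \eqref{variation} gives
\[
\partial_yS_{v+\tilde v}(U(\cdot+iy))=-\int_0^TB_{v+\tilde v}(U)|U'|^2ds+O\big(|U'(iy)|+|U'(T+iy)|\big).
\]
The smoothed winding tends to $0$ as $y\to\infty$. By \eqref{Ubdry} we conclude that $\EQ\mathcal S_{-t_*}(Z_{-t_*})\ge-Cx$.

\smallskip\noindent\emph{The evolution.}
For fixed $s$, the integrand of $\mathcal S_t$ solves the backward heat equation of the Gaussian martingale $(\zeta_t(s),\zeta_t'(s))$. It is smooth, and its derivatives grow at most linearly. It\^o's formula under $\Q$, integrated in $s$, gives
\[
\EQ\mathcal S_0(Z_0)-\EQ\mathcal S_{-t_*}(Z_{-t_*})=\EQ\int d\mathcal S_t(Z_t)\big[k_t-iU_t'/\beta\big]dt .
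\]
Let $B=B(s,t)$ be the value of $\E B_v(z+\eta_t(s))$ at $z=Z_t(s)$; then $0\le B\ls1$. Since $|\nabla B_v|^2\ls B_v$, Gaussian integration by parts gives $|\E[\eta_t'B_v(z+\eta_t)]|\ls\gamma_t\sqrt B$ at the same point. So the integrand in $d\mathcal S_t$ that comes from the first term of \eqref{variation} is at least
\[
\frac{B|U_t'|^2}\beta-B|U_t'||k_t|-C\sqrt B\Big(\frac{|U_t'|}\beta+|k_t|\Big)\big(|\zeta_t'|+\gamma_t\big).
\]
The first term absorbs every occurrence of $U_t'$, and the whole expression is at least
\[
-C\beta|k_t|^2-C\big(|\zeta_t'|^2+\gamma_t^2\big)/\beta .
\]
By Lemma~\ref{energy}, its $\Q$-mean integrates to at least $-Cx$. The boundary terms contribute $O(x)$, by the same lemma and \eqref{Ubdry}. This proves Proposition~\ref{stage1}.\qed

\section{Proof of Proposition~\ref{stage2}}
Now $t\in[0,1]$ and $\ep=\sqrt{1-t}$. Let $h_t$ be the revealed part of $h^c$, and $g_t$ its drift under $\Q$. Put $\xi_t=h_t^\sharp$ and $F_t=F_0+\xi_t$. We write $w=s+iy$, and double integrals are over $[0,T]\times[0,\de]$ unless indicated. Conditional expectations are taken under $\Pro$.

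\subsection{Lifting the contour}
Let $\psi(y)=2y/\de^2$, a probability density on $[0,\de]$. Define
\[
L_t(w)=\E\big[\log|F(w)|\,\big|\,\cF_t\big]=\ell_{\ep^2v(y)}(F_t(w)),\qquad J_t=-\iint\psi\,\partial_yL_t .
\]
After integration by parts, $J_t$ is the integral of $L_t$ against a fixed finite measure. Hence $J_t=\E[J_1|\cF_t]$.

By the Cauchy--Riemann equations, $J_1$ is the $\psi$-average of $\cA(F(\cdot+iy))$. By the argument principle, $\cA(F)\ge\cA(F(\cdot+iy))$ up to the increments of the argument along two vertical segments, at $s=0$ and $s=T$. By Backlund's lemma \cite[\S9.4]{Tit}, each increment is
\[
O\big(1+\log(\|F\|_{\D(s,r_0)}/|F(s)|)\big).
\]
This variable has a bounded exponential moment, because $F(s)$ has a bounded density. The entropy inequality gives
\begin{equation}\label{lift}
\EQ\cA(F)\ge\EQ J_1-CH .
\end{equation}

Next we estimate $J_0$. Integrating by parts in the other direction,
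\[
J_0=-\int_0^T\partial_yL_0(s+i\de)\,ds+\iint(y/\de)^2\big(\Delta L_0-\partial_s^2L_0\big).
\]
We have $-\partial_yL_0=\im(F_0'A_v(F_0))-\frac14v'B_v(F_0)$ with $v'=O(\de)$. We also have $|\partial_sL_0|\ls|F_0'|$ and
\[
\Delta L_0\ge B_v(F_0)|F_0'|^2-C|\nabla B_v(F_0)||F_0'|-C\ge\tfrac12B_v(F_0)|F_0'|^2-C .
\]
The term $\partial_s^2L_0$ integrates to boundary terms, which we bound by \eqref{gauss}. Thus
\begin{equation}\label{J0}
\EQ J_0\ge\EQ S_{v(\de)}(F_0(\cdot+i\de))+\tfrac12\EQ\cD-Cx,\qquad\cD=\iint(y/\de)^2B_{v(y)}(F_0)|F_0'|^2 .
\end{equation}
The quantity $\cD$ accounts for the complex zeroes in the strip. By \eqref{lift} and \eqref{J0}, it remains to prove that
\begin{equation}\label{goal}
|\EQ(J_1-J_0)|\le\tfrac12\EQ\cD+Cx .
\end{equation}

\subsection{Reduction to a local estimate}
Put
\[
a_t(w)=A_{\ep^2v(y)}(F_t(w)),\qquad p_t(w)=B_{\ep^2v(y)}(F_t(w)),\qquad\alpha_t(w)=(\ep^2+|F_t(w)|^2)^{-1/2}.
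\]
Since $|v\,\partial_vA_v|\le|A_v|$, we have
\begin{equation}\label{dbar}
|a_t|\ls\alpha_t\le1/\ep,\qquad\bar\partial a_t=\tfrac12p_t\overline{F_t'}+O(\alpha_t).
\end{equation}
Apply It\^o's formula to $L_t(w)$ up to a time $t_0<1$, and use $\partial_y=i\partial_s-2i\bar\partial$. This gives
\begin{equation}\label{ito}
\EQ(J_{t_0}-J_0)=\EQ\int_0^{t_0}\re\Big(2i\iint\psi\,\bar\partial(a_tg_t^\sharp)-i\Big[\int_0^\de\psi\,a_tg_t^\sharp\,dy\Big]_{s=0}^{T}\Big)dt .
\end{equation}
As $t_0\to1$ we have $J_{t_0}\to J_1$ in $L^1(\Pro)$, and hence in $L^1(\Q)$.

Divide $[0,T]$ into \emph{blocks} $I$ with lengths in $[r_0/2,r_0]$. Divide each $R_I=I\times[0,\de]$ into \emph{boxes} $S$ of height $\de$ and width in $[\de/2,\de]$, and let $s_S$ be the lower left corner of $S$. Let $\|\cdot\|_I$ be the supremum over the disc of radius $2$ about the midpoint of $I$. Let $\cD_I$ be the contribution of $R_I$ to $\cD$, and set
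\[
e_I=\EQ\int_0^1\|g_t\|_I^2dt .
\]
By \eqref{core} and Lemma~\ref{sieve},
\begin{equation}\label{eI}
\sum_Ie_I\ls\Lambda H\ls\de x .
\end{equation}

Integration by parts gives $\iint_S\psi\,\bar\partial\phi=\int\phi\,d\tau_S$ for all smooth $\phi$, where $\tau_S$ is a measure on the closed box with total variation $O(1)$. Define
\[
\Gamma_S(t)=\Big|\int a_t\,d\tau_S\Big|,\qquad\Gamma_I(t)=\sum_{S\subset R_I}\Gamma_S(t),\qquad\bar\alpha_I(t)=\int\alpha_t\,d\nu_I .
\]
Here $\nu_I$ is the sum of $\de\sum_{S\subset R_I}|\tau_S|$, of $\psi\,ds\,dy$ on $R_I$, and of $\psi\,dy$ on the vertical sides of $R_I$. Its mass is $O(1)$.

\begin{lem}\label{local}
For every block $I$,
\[
\EQ\int_0^1\big(\Gamma_I^2+\bar\alpha_I^2\big)dt\ls1+\frac{\EQ\cD_I}\de+\frac{e_I}{\de^2}.
\]
\end{lem}

\begin{proof}[Proof of \eqref{goal}, assuming Lemma~\ref{local}]
On a box $S\subset R_I$ we have $g_t^\sharp=g_t^\sharp(s_S)+O(\de\|g_t\|_I)$. So the integrand in \eqref{ito} is $O(\sum_I\|g_t\|_I(\Gamma_I+\bar\alpha_I))$. By Cauchy--Schwarz,
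\[
|\EQ(J_1-J_0)|\le C\sum_I\sqrt{e_I}\Big(1+\frac{\EQ\cD_I}\de+\frac{e_I}{\de^2}\Big)^{1/2}\le\frac12\EQ\cD+C\sum_I\Big(\de+\frac{e_I}\de\Big).
\]
The last sum is $O(x)$, by \eqref{eI}.
\end{proof}

\subsection{Proof of Lemma~\ref{local}}
We first prove an estimate under $\Pro$, and then transfer it to $\Q$.

\begin{lem}\label{underP}
We have $\E[\alpha_t(w)^2|\cF_0]\ls\log(2/\ep)$ and $\E[\Gamma_I(t)^2|\cF_0]\ls\ep^{-3/2}(1+\cD_I/\de)$.
\end{lem}
\begin{proof}
We condition on $\cF_0$ throughout. For $t\ge\frac12$ the variable $F_t(w)$ has a bounded density, which gives the first claim. For $t<\frac12$ that claim is trivial.

By \eqref{dbar} and Cauchy--Schwarz,
\begin{equation}\label{CS}
\Gamma_I^2\ls\bar\alpha_I^2+\iint_{R_I}\psi^2p_t|F_t'|^2\cdot\iint_{R_I}p_t .
\end{equation}
Let $w,w'\in R_I$. Up to $O(\de)$ in $L^2$, the pair $(\re\xi(w),\im\xi(w))$ is a rotation of $(h^c(s),\pm(h^c)'(s)/\om)$. To the same accuracy, $\xi'(w)$ is a combination of these two variables and of $(h^c)''(s)$, the last with a coefficient of modulus $1/\om$. By \eqref{core}, the conditional variance of $\xi'(w)$ given $\xi(w)$ is therefore bounded below.

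In $L^2$ we have $\xi(w')-\xi(w)=(w'-w)(\xi'(w)+O(r_0))$. So if $r_0$ is small and $t\ge\frac12$, one real coordinate of $\xi_t(w')$ has conditional variance at least $c|w-w'|^2$ given $\xi_t(w)$. It follows that
\[
\E\big[p_t(w')^2\,\big|\,\xi_t(w)\big]\ls\ep^{-3}|w-w'|^{-1},
\]
and this is trivially true for $t<\frac12$. By Cauchy--Schwarz,
\[
\E\big[|F_t'(w)|^2p_t(w')\,\big|\,\xi_t(w)\big]\ls\big(|F_0'(w)|^2+1+|\xi_t(w)|^2\big)\,\ep^{-3/2}|w-w'|^{-1/2}.
\]
The integral of $|w-w'|^{-1/2}$ over $w'\in R_I$ is $O(\de)$. Also $\E p_t(w)=B_{v(y)}(F_0(w))$ and $\E[p_t(w)|\xi_t(w)|^2]\ls1$. Hence the product in \eqref{CS} has mean at most
\[
C\de\ep^{-3/2}\iint_{R_I}\psi^2\big(B_{v(y)}(F_0)|F_0'|^2+1\big)\ls\ep^{-3/2}(\cD_I/\de+1).\qedhere
\]
\end{proof}

\begin{lem}\label{transfer}
Let $Y_t\in\R^n$, $n\le8$, be the image of $h_t$ under a fixed linear map whose norm with respect to $\|\cdot\|_I$ is $O(1)$. Suppose that the covariance matrix of $Y_1$ is bounded below by a positive constant. Let $\chi_t$ be a function of $(t,F_0,Y_t)$ with $0\le\chi_t\ls\ep^{-2}$. Then
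\[
\EQ\int_0^1\chi_t\,dt\ls\EQ\int_0^1\ep^{-1/4}\,\E[\chi_t|\cF_0]\,dt+e_I .
\]
\end{lem}
\begin{proof}
For small $c$ we have $\exp(c\int_0^t\chi)\le\ep^{-1/4}$, and therefore
\[
\exp\Big(c\int_0^1\chi_t\,dt\Big)\le1+c\int_0^1\ep^{-1/4}\chi_t\,dt .
\]
Under $\Q$, the process $Y$ is a non-degenerate Brownian motion plus a drift of mean energy $O(e_I)$. Apply (F2) conditionally on $\cF_0$, and use $\log(1+z)\le z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Apply Lemmas~\ref{underP} and~\ref{transfer} with $Y_t=\xi_t(w)$ and $\chi_t=\alpha_t(w)^2$. Do the same with $\chi_t$ restricted to the times when $\ep\le\de^{4/3}$. Integrating against $\nu_I$ gives
\[
\EQ\int_0^1\bar\alpha_I^2dt\ls1+e_I,\qquad\EQ\int_{\ep\le\de^{4/3}}\bar\alpha_I^2dt\ls\de^2+e_I .
\]
Since $\Gamma_I\ls\bar\alpha_I/\de$, it remains to treat $\Gamma_I$ at the times when $\ep>\de^{4/3}$.

Define $\widetilde\Gamma_S$ in the same way as $\Gamma_S$, but with $\xi_t$ replaced by its Taylor polynomial of degree $2$ at $s_S$. Let $\widetilde\Gamma_I=\sum_S\widetilde\Gamma_S$. The function $A_{\ep^2v}$ has Lipschitz constant $O(\ep^{-2})$, and there are $O(1/\de)$ boxes. Hence
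\[
|\Gamma_I-\widetilde\Gamma_I|\ls\de^2\ep^{-2}\|h_t\|_I .
\]
We have $\E\|h_t\|_I^2\ls1$ and $\EQ\|h_t\|_I^2\ls1+e_I$, while
\[
\int_{\ep>\de^{4/3}}\ep^{-1/4}\,\de^4\ep^{-4}\,dt\ls\de .
\]
So at these times we may exchange $\Gamma_I$ and $\widetilde\Gamma_I$ under either measure, even with the weight $\ep^{-1/4}$, at an additive cost $O(1+e_I)$.

For two boxes $S,S'\subset R_I$, the product $\widetilde\Gamma_S\widetilde\Gamma_{S'}$ is $O(\ep^{-2})$. Given $F_0$, it depends only on the derivatives of $h_t$ of orders $0,\dots,3$ at $s_S$ and $s_{S'}$. Let $x_1,\dots,x_8$ list each of these two points four times. By Hermite interpolation, the product is a function of $F_0$ and the divided differences
\[
Y_t=\big(h_t[x_1],\,h_t[x_1,x_2],\,\dots,\,h_t[x_1,\dots,x_8]\big).
\]
In $L^2$, the $k$th entry of $Y_1$ is $(h^c)^{(k-1)}(x_1)/(k-1)!+O(r_0)$. For small $r_0$, \eqref{core} shows that the covariance matrix of $Y_1$ is bounded below, uniformly in $S$ and $S'$.

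We may therefore apply Lemma~\ref{transfer} to each product, and sum over the $O(\de^{-2})$ pairs:
\[
\EQ\int_{\ep>\de^{4/3}}\Gamma_I^2\,dt\ls1+\frac{e_I}{\de^2}+\EQ\int_0^1\ep^{-1/4}\,\E[\Gamma_I^2|\cF_0]\,dt .
\]
Since $\int_0^1\ep^{-7/4}dt<\infty$, Lemma~\ref{underP} bounds the last term by $C(1+\EQ\cD_I/\de)$.
\end{proof}

This completes the proof of Proposition~\ref{stage2}, and with it the proof of Theorem~\ref{main}.

\end{document}
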